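\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\op}{\mathrm{op}}
\newcommand{\fp}{\mathrm{fp}}
\newcommand{\Coker}{\mathrm{Coker}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\rmods}{\mathrm{mod}\text{-}}
\newcommand{\Lmods}{\text{-}\mathrm{Mod}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\QZ}{\mathbb{Q}/\mathbb{Z}}

\begin{document}
\title{The Auslander-Gruson-Jensen Recollement via Characters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dean and Russell proved that, over any ring $R$, the Auslander-Gruson-Jensen functor
$$D_A:\fp(R\Lmods,\Ab)\to(\rmods R,\Ab)^\op$$
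is the quotient functor in a recollement of abelian categories. We give a short, elementary proof. The character group of $(D_AF)M$ is the value of $F$ at the character module of $M$, and this allows one argument to produce both adjoints of $D_A$. No pure-injective modules, injective hulls or derived functors are needed. The Gruson-Jensen description of injective functors, which is an input to the original proof, becomes a corollary.
\end{abstract}

\section{Introduction}
We fix a ring $R$, on which no conditions are imposed, and take all functors to be additive. We write $R\Lmods$ for left $R$-modules, $\rmods R$ for finitely presented right $R$-modules, and $(A,B)$ for a group of morphisms.

A homomorphism $f:X\to Y$ of left modules determines a functor
$$F_f=\Coker\big((f,-):(Y,-)\to(X,-)\big)$$
from $R\Lmods$ to $\Ab$. A functor isomorphic to some $F_f$ is \textbf{finitely presented}. These functors form an abelian category $\cF=\fp(R\Lmods,\Ab)$, in which exactness is tested object-wise \cite[Section 2]{auslander}. Let $\cG=(\rmods R,\Ab)$ be the category of all functors from $\rmods R$ to $\Ab$. Morphisms between objects of $\cG$ will always be written in $\cG$ rather than in $\cG^\op$. The \textbf{Auslander-Gruson-Jensen functor} is
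$$D_A:\cF\to\cG^\op,\qquad (D_AF)M=(F,M\otimes-).$$

Our purpose is to simplify the proof of a theorem of Dean and Russell \cite[Theorem 5.1]{dr1}, according to which there is a \textbf{recollement}
\begin{equation}\label{rec}
\xymatrix{\Ker(D_A)\ar[rr]|{\subseteq}&&\cF\ar@<2.5ex>[ll]^{i^!}\ar@<-2.5ex>[ll]_{i^*}\ar[rr]|{D_A}&&\cG^\op.\ar@<2.5ex>[ll]^{D_R}\ar@<-2.5ex>[ll]_{D_L}}
\end{equation}
This means that the three categories are abelian and that:
\begin{itemize}
\item there are adjunctions $D_L\dashv D_A\dashv D_R$ with $D_L$ and $D_R$ fully faithful;
\item the inclusion of the full subcategory $\Ker(D_A)=\{F:D_AF=0\}$ has a left adjoint $i^*$ and a right adjoint $i^!$.
\end{itemize}

The proof in \cite{dr1} first obtains the exactness of $D_A$ from an $\Ext$-vanishing criterion, and then treats the two adjoints by different methods. The left adjoint is the harder one. It is defined as a derived functor, using injective hulls in $\cG$ and the theorem of Gruson and Jensen \cite{gj} that the injectives of $\cG$ are the functors $-\otimes U$ with $U$ pure-injective. Its fullness, its faithfulness and the adjunction are then verified in turn. In \cite{dr2}, Dean and Russell streamline this argument by means of a general theorem on 0-th derived functors. To apply that theorem one must already know that $D_R$ is a fully faithful right adjoint which preserves projectives. The last condition amounts to every injective of $\cG$ being a tensor functor, so the dependence on \cite{gj} remains.

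The proof below treats the two adjoints alike. Write $A^+=\mathrm{Hom}_{\mathbb{Z}}(A,\QZ)$. The functors $(M,-)$ generate $\cG$, the functors $(-,M)^+$ cogenerate it, and we shall see that
$$\big((M,-),D_AF\big)\cong(F,M\otimes-),\qquad \big(D_AF,(-,M)^+\big)\cong\big((M^+,-),F\big).$$
So a right adjoint exists on generators and a left adjoint exists on cogenerators. Because $\cF$ has products and coproducts, both exist everywhere. Exactness of $D_A$ is then automatic, and full faithfulness comes down to the isomorphism $(M,N)\cong(M\otimes-,N\otimes-)$.

The tools are the Yoneda lemma, the Hom-tensor adjunction, the fact that $\QZ$ is an injective cogenerator of $\Ab$, and the following generalities \cite[IV.1, IV.3, V.5]{maclane}. A functor $T$ has a left (right) adjoint as soon as $(B,T-)$ (respectively $(T-,B)$) is representable for each object $B$, and this adjoint is additive if $T$ is. Left adjoints preserve colimits and right adjoints preserve limits. A left (right) adjoint is fully faithful exactly when the unit (counit) is invertible.

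The ingredients have precedents, and what we contribute is their combination. The half of Theorem \ref{adjoints} which concerns $D_R$ is essentially the argument of \cite[Lemma 3.2]{dr1}, and testing representability on generators or cogenerators goes back to Watts \cite{watts}. The coproducts in Lemma \ref{limits} are constructed as in Krause's paper \cite{krause}. Lemma \ref{character} is a relative of Auslander's defect formula. It is familiar for functors presented by finitely presented modules (see \cite{prest}), and Martsinkovsky and Russell \cite{mr} have a formula of this kind relating torsion and cotorsion.

\section{The character dual of $D_A$}
For a homomorphism $f$ of left modules and a functor $H:R\Lmods\to\Ab$, the Yoneda lemma gives
\begin{equation}\label{yoneda}
(F_f,H)\cong\Ker(Hf),
\end{equation}
naturally in $H$. In particular $D_AF_f\cong\Ker(-\otimes f)$ and $D_A(X,-)\cong-\otimes X$.

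Each $M\in\rmods R$ gives two objects of $\cF$. One is $(M^+,-)$, where $M^+$ is a left module by $(r\chi)(m)=\chi(mr)$. The other is $M\otimes-$, which lies in $\cF$ because a presentation $R^m\to R^n\to M\to0$ yields an exact sequence $(R^m,-)\to(R^n,-)\to M\otimes-\to0$. The two are related as follows.

\begin{lem}\label{character}
Let $M\in\rmods R$. Then $F(M^+)\cong(F,M\otimes-)^+$, naturally in $F\in\cF$.
\end{lem}
\begin{proof}
Let $e:M\otimes M^+\to\QZ$ be evaluation, and define
$$\theta_F:F(M^+)\to(F,M\otimes-)^+,\qquad \theta_F(x)(\alpha)=e(\alpha_{M^+}(x)).$$
This is natural in $F$. For $F=(X,-)$ it is the Hom-tensor isomorphism $(X,M^+)\to(M\otimes X)^+$, $x\mapsto e\circ(1\otimes x)$. Since $(-)^+$ is exact, the source and target of $\theta_F$ both preserve cokernels as functors of $F$. Every $F$ is a cokernel of a morphism between representables, so $\theta_F$ is invertible.
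\end{proof}

\section{The two adjoints of $D_A$}
We need one elementary fact about each of $\cF$ and $\cG$.

\begin{lem}\label{limits}
The category $\cF$ has products and coproducts.
\end{lem}
\begin{proof}
Take a set-indexed family $F_{f_i}$. Products in $\Ab$ commute with cokernels, so the object-wise product of the family is $F_{\bigoplus f_i}$, which lies in $\cF$. For the same reason, every $H\in\cF$ preserves products, as representables do. Hence \eqref{yoneda} gives
$$\textstyle(F_{\prod f_i},H)\cong\Ker\big(H(\prod f_i)\big)\cong\prod\Ker(Hf_i)\cong\prod(F_{f_i},H),$$
naturally in $H\in\cF$. Thus $F_{\prod f_i}$ is a coproduct of the family in $\cF$.
\end{proof}

For $M\in\rmods R$, let $(-,M)^+\in\cG$ be the covariant functor $N\mapsto(N,M)^+$.

\begin{lem}\label{generators}
There are isomorphisms $((M,-),G)\cong GM$ and $(G,(-,M)^+)\cong(GM)^+$, natural in $G\in\cG$. Each $G\in\cG$ fits into exact sequences
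$$\bigoplus_{j\in J}(M_j,-)\to\bigoplus_{i\in I}(M_i,-)\to G\to0,\qquad 0\to G\to\prod_{k\in K}(-,M_k)^+\to\prod_{l\in L}(-,M_l)^+$$
for four families of modules in $\rmods R$.
\end{lem}
\begin{proof}
The first isomorphism is the Yoneda lemma. The second is
$$(G,(-,M)^+)\cong((-,M),G^+)\cong(GM)^+,$$
where we exchange the variables in the pairings $GN\times(N,M)\to\QZ$ and then apply the Yoneda lemma. The morphism corresponding to $\chi\in(GM)^+$ sends $x\in GM$ to a character whose value at $1_M$ is $\chi(x)$.

Let $M$ run through a skeleton of $\rmods R$. The elements of the groups $GM$ define an epimorphism $\bigoplus_{M,x}(M,-)\to G$. Their characters define a morphism $G\to\prod_{M,\chi}(-,M)^+$, which is a monomorphism because characters detect non-zero elements. Repeat these constructions on the kernel and the cokernel respectively.
\end{proof}

\begin{thm}\label{adjoints}
The functor $D_A$ has a right adjoint $D_R$ and a left adjoint $D_L$:
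$$(G,D_AF)\cong(F,D_RG),\qquad(D_AF,G)\cong(D_LG,F).$$
In particular, $D_A$ is exact.
\end{thm}
\begin{proof}
By Lemmas \ref{generators} and \ref{character} we have, naturally in $F\in\cF$,
\begin{align}
\big((M,-),D_AF\big)&\cong(D_AF)M=(F,M\otimes-),\label{right}\\
\big(D_AF,(-,M)^+\big)&\cong((D_AF)M)^+\cong F(M^+)\cong\big((M^+,-),F\big).\label{left}
\end{align}
Fix $G\in\cG$. Apply $(-,D_AF)$ to the first sequence of Lemma \ref{generators} and $(D_AF,-)$ to the second. By \eqref{right} and \eqref{left}, we obtain exact sequences
\begin{gather*}
\textstyle 0\to(G,D_AF)\to\big(F,\prod_{i}(M_i\otimes-)\big)\to\big(F,\prod_{j}(M_j\otimes-)\big),\\
\textstyle 0\to(D_AF,G)\to\big(\coprod_{k}(M_k^+,-),F\big)\to\big(\coprod_{l}(M_l^+,-),F\big),
\end{gather*}
where the products and coproducts are formed in $\cF$ using Lemma \ref{limits}. Both sequences are natural in $F$. By the Yoneda lemma in $\cF$, their last maps are therefore induced by morphisms
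$$\textstyle u:\prod_i(M_i\otimes-)\to\prod_j(M_j\otimes-),\qquad v:\coprod_l(M_l^+,-)\to\coprod_k(M_k^+,-).$$
So $D_RG=\Ker(u)$ represents $(G,D_A-)$, and $D_LG=\Coker(v)$ represents $(D_A-,G)$.
\end{proof}

\begin{lem}\label{faithful}
Both $D_R$ and $D_L$ are fully faithful.
\end{lem}
\begin{proof}
Let $\rho_G:G\to D_AD_RG$ and $\lambda_G:D_AD_LG\to G$ correspond to the identities of $D_RG$ and $D_LG$. These are the counit of $D_A\dashv D_R$ and the unit of $D_L\dashv D_A$, written in $\cG$, so we must show that they are invertible.

As $D_A$ and $D_R$ are both right adjoints, $D_AD_R$ preserves limits in $\cG^\op$, that is, colimits in $\cG$. By Lemma \ref{generators} it is therefore enough to consider $\rho_G$ for $G=(M,-)$. In this case \eqref{right} identifies $D_RG$ with $M\otimes-$, and the component of $\rho_G$ at $N$ with
$$(M,N)\to(M\otimes-,N\otimes-),\qquad h\mapsto h\otimes-.$$
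Evaluation at $R$ is inverse to this map. Indeed, given $\alpha:M\otimes-\to N\otimes-$, put $h=\alpha_R:M\to N$. Naturality with respect to $R\to X$, $r\mapsto rx$, gives $\alpha_X(m\otimes x)=h(m)\otimes x$, and the case $X=R$ shows that $h$ is $R$-linear. Hence $\rho$ is invertible.

For $G,G'\in\cG$ we now have bijections
$$(G',D_AD_LG)\cong(D_LG,D_RG')\cong(D_AD_RG',G)\cong(G',G).$$
An element $t$ of the second group corresponds to $D_At\circ\rho_{G'}$ in the first and to $\lambda_G\circ D_At\circ\rho_{G'}$ in the last. So composition with $\lambda_G$ is bijective for every $G'$, and $\lambda_G$ is invertible.
\end{proof}

\section{The recollement and its corollaries}
\begin{thm}[Dean and Russell]\label{main}
For every ring $R$, the functor $D_A$ belongs to a recollement of abelian categories as in \eqref{rec}.
\end{thm}
\begin{proof}
After Theorem \ref{adjoints} and Lemma \ref{faithful}, only the standard construction of $i^*$ and $i^!$ remains. Since $D_A$ is exact, $\Ker(D_A)$ is a Serre subcategory of $\cF$, and so is abelian. Using the adjunction morphisms, put
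$$i^*F=\Coker(D_LD_AF\to F),\qquad i^!F=\Ker(F\to D_RD_AF).$$
By Lemma \ref{faithful} and the triangle identities, $D_A$ makes both morphisms invertible, so $i^*F$ and $i^!F$ lie in $\Ker(D_A)$. If $D_AH=0$, then $(D_LD_AF,H)=0=(H,D_RD_AF)$ by adjunction. Hence the natural maps $(i^*F,H)\to(F,H)$ and $(H,i^!F)\to(H,F)$ are bijective.
\end{proof}

An exact functor between abelian categories which has a fully faithful right adjoint identifies its target with the Serre quotient by its kernel \cite[III.2, Proposition 5]{gabriel}. We therefore recover \cite[Corollary 5.2]{dr1}.

\begin{cor}
The functor $D_A$ induces an equivalence $\cF/\Ker(D_A)\simeq\cG^\op$.
\end{cor}

Next we check that the adjoints are given by the formulas which serve as their definitions in \cite{dr1}. Note that $(-,M)^+$ is injective, because $G\mapsto(GM)^+$ is exact. Lemma \ref{generators} thus provides injective copresentations in $\cG$.

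\begin{cor}\label{formulas}
We have $(D_RG)X\cong(G,-\otimes X)$, naturally in $G$ and $X$. For injective $G$ we have $D_LG\cong(GR,-)$, naturally in $G$. Consequently $D_L$ is the 0-th left derived functor of the functor $\cG^\op\to\cF$, $G\mapsto(GR,-)$.
\end{cor}
\begin{proof}
First, $(D_RG)X\cong((X,-),D_RG)\cong(G,D_A(X,-))\cong(G,-\otimes X)$.

If $G$ is injective then $(D_LG,-)\cong(D_A-,G)$ is exact, so $D_LG$ is projective. It is then a summand of a representable, and so is representable, as idempotents split in $R\Lmods$. The natural isomorphism $D_A(X,-)\cong-\otimes X$ gives $P\cong((D_AP)R,-)$, naturally in representable $P$. Taking $P=D_LG$ and using $\lambda_G$ gives the second assertion. The third follows because $D_L$, being a left adjoint, is right exact.
\end{proof}

Purity has played no part so far. A homomorphism $f:X\to Y$ is a \textbf{pure monomorphism} if $-\otimes f$ is a monomorphism in $\cG$. A module $U$ is \textbf{pure-injective} if, for all such $f$, every map $X\to U$ factors through $f$; in other words, if $F_fU=0$ for all such $f$. The following contains the description of the kernel in \cite[Lemma 5.3]{dr1}.

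\begin{cor}\label{kernel}
Let $F\cong F_f$. These conditions are equivalent:
\begin{enumerate}
\item $F$ lies in $\Ker(D_A)$;
\item $f$ is a pure monomorphism;
\item $F$ vanishes on all pure-injective modules;
\item $F(M^+)=0$ for all $M\in\rmods R$.
\end{enumerate}
\end{cor}
\begin{proof}
Conditions 1 and 2 are equivalent since $D_AF\cong\Ker(-\otimes f)$, and 1 and 4 are equivalent by Lemma \ref{character}. Applied to all pure monomorphisms, the implication from 2 to 4 says that each $M^+$ is pure-injective, so 3 implies 4. Finally, 2 implies 3 by definition.
\end{proof}

\begin{cor}[Gruson and Jensen \cite{gj}]
Up to isomorphism, the injective objects of $\cG$ are the functors $-\otimes U$ with $U$ pure-injective.
\end{cor}
\begin{proof}
Let $G$ be injective and put $U=GR$. Corollary \ref{formulas} gives $G\cong D_AD_LG\cong D_A(U,-)\cong-\otimes U$. For a pure monomorphism $f$ we have $F_fU\cong(D_LG,F_f)\cong(D_AF_f,G)=0$, so $U$ is pure-injective.

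Conversely, let $U$ be pure-injective and embed $-\otimes U$ in an injective, which we now know has the form $-\otimes V$. Evaluation at $R$, as in Lemma \ref{faithful} with the sides exchanged, shows that the embedding is $-\otimes f$ for some $f:U\to V$. Then $f$ is a pure monomorphism, so it splits, and $-\otimes U$ is a summand of $-\otimes V$.
\end{proof}

\begin{rmk}
The proof of Theorem \ref{main} is unchanged if $\rmods R$ is replaced by any full additive subcategory $\mathcal{S}\subseteq\rmods R$. Thus $F\mapsto(D_AF)|_{\mathcal{S}}$ is the quotient functor $\cF\to(\mathcal{S},\Ab)^\op$ of a recollement. When $\mathcal{S}$ consists of the free modules of finite rank, this is Auslander's defect $\cF\to(R\Lmods)^\op$, $F_f\mapsto\Ker(f)$, and we recover the defect recollement for modules (compare \cite{dr2}).
\end{rmk}

\end{document}
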